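\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\PP{\mathbb{P}}\def\CC{\mathbb{C}}\def\ZZ{\mathbb{Z}}
\def\cO{{\mathcal O}}\def\cV{{\mathcal V}}\def\cB{{\mathcal B}}
\def\cZ{{\mathcal Z}}\def\cC{{\mathcal C}}\def\cR{{\mathcal R}}
\def\ra{\rightarrow}\def\lra{\longrightarrow}
\def\Ob{\mathrm{Ob}}\def\Hom{\mathrm{Hom}}

\begin{document}

\title[Calabi--Yau varieties and Hamiltonian systems]{On Calabi--Yau varieties
attached to Hamiltonian systems of conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Systems of $n$ conservation laws with a third-order Hamiltonian structure
correspond to $n$-planes $H\subset\wedge^2V_{n+2}$ carrying a non-degenerate
quadratic relation. Ferapontov and Manivel related the case $n=4$ to cubic
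surfaces, and expected the problem to be wild for $n\ge5$.

We attach to $H$ the scheme $Z_H$ of three-planes on which all its forms vanish.
For every $n\ge 4$ it has dimension at least $n-4$. When equality holds and no
four-plane is isotropic, its canonical bundle is trivial.

For $n=5,6,7$ we use $Z_H$ to describe a component of the moduli space of
Hamiltonian systems. For $n=5$ it is governed by elliptic curves of degree
seven. For $n=6$ it is birational to the moduli space of K3 surfaces of genus
$15$. For $n=7$ it is generically finite over the moduli space of a new family of
simply connected Calabi--Yau threefolds, of Picard number one and degree $124$,
with $h^{2,1}=24$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A system of conservation laws $u^i_t=[V^i(\mathbf u)]_x$, $1\le i\le n$,
determines an $n$-parameter family of lines in $\PP^{n+1}$, its congruence, and
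reciprocal transformations of the system act on it by projectivities \cite{AF}.
Ferapontov, Pavlov and Vitolo \cite{FPV} proved that if the system has a
third-order Hamiltonian operator of Dubrovin--Novikov type, the congruence is
cut out in the Grassmannian by $n$ two-forms $\omega_1,\dots,\omega_n$ such that
$$\sum_{a,b} q_{ab}\,\omega_a\wedge\omega_b=0$$
for some non-degenerate symmetric matrix $q$. The classification of these
systems thus becomes a problem about spaces of skew-symmetric forms. The WDVV
equations provide solutions with arbitrarily many components \cite{OV}.

The cases $n\le 3$ are settled in \cite{FPV}. For $n=4$, Ferapontov and Manivel
\cite{FM} showed that the general solution is a determinantal representation of
a cubic surface, the relation being its Schur quadric. Their cubic surface is a
section of the Pfaffian hypersurface. In this paper we use another invariant,
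which makes sense for all $n$: the family of planes of $\PP^{n+1}$ all of whose
lines belong to the congruence. For a general linear congruence there is no such
plane. The Hamiltonian structure forces them to exist, and under a natural
regularity assumption they are parametrized by a variety with trivial canonical
bundle.

Two other lines of work are close to our results. Mukai described the general
K3 surfaces of genus $9$ and $12$ as linear sections of varieties of isotropic
three-planes \cite{Mu2}, and our treatment of $n=6$ uses his theory of rigid
bundles \cite{Mu1}. A model of the general K3 surface of genus $15$, built from a
spherical bundle of rank three and an isotropic bundle of rank two, was recently
given in \cite{Quiv}, where the moduli space is shown to be unirational. What we
add in that case is the correspondence with Hamiltonian systems.

Calabi--Yau threefolds of Picard number one are often obtained by contracting and
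smoothing, following \cite{Cl,Fr}; see \cite{Ka1,BK}, and the table in
\cite{Ka2}. We also identify our threefolds by a conifold transition. To our
knowledge they are new. For instance, $h^{2,1}=24$ does not occur among the
smooth threefolds of Picard number one found in \cite{BK}.

\section{Problem and strategy}

\subsection{The problem}
We work over $\CC$. Let $V$ have dimension $n+2$. We call an $n$-plane
$H\subset\wedge^2V$ {\it Hamiltonian} if it has a basis such that
\begin{equation}\label{rel}
\omega_1\wedge\omega_1+\dots+\omega_n\wedge\omega_n=0 .
\end{equation}
As in \cite{FM}, we let $\cV_n$ be the variety of those $H$ for which this
relation generates the kernel of $Sym^2H\ra\wedge^4V$.

Consider the pairs $(H,[q])$ formed by an $n$-plane and a non-degenerate
relation. If $H\wedge\wedge^2V=\wedge^4V$, the variety of pairs is smooth at
$(H,[q])$, of dimension
\begin{equation}\label{dim}
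n\Big(\binom{n+2}2-n\Big)+\binom{n+1}2-1-\binom{n+2}4 .
\end{equation}
Subtracting $\dim PGL(V)$ leaves $11,19,24,22,8$ for $n=5,6,7,8,9$, and a
negative number for $n\ge10$.

\subsection{Isotropic three-planes}
A subspace of $V^*$ is {\it isotropic} if all the forms in $H$ vanish on it. Let
$U$ and $Q$ be the tautological and quotient bundles on $G(3,V^*)$, and
$h=c_1(U^*)$. The isotropic three-planes form the zero scheme $Z_H$ of the
section $(\omega_a|_U)$ of $(\wedge^2U^*)^{\oplus n}$. Its expected dimension is
$-3$. In the general case of \cite{FM}, where $H\subset V_+\otimes V_-$, it
contains the two points $V_+^\perp$ and $V_-^\perp$.

\begin{theorem}\label{A}
Let $n\ge4$ and let $H$ be Hamiltonian. Then $Z_H$ is non-empty, of dimension at
least $n-4$. If equality holds and there is no isotropic four-plane, $Z_H$ is a
local complete intersection with trivial canonical bundle.
\end{theorem}

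\begin{proof}
Let $Y\subset G(2,V^*)$ be the locus of isotropic two-planes, with tautological
bundles $S$ and $Q_2$. Let $Y'\subset Y$ consist of the two-planes contained in
an isotropic three-plane. On $Y$ we have the map
$$Q_2\lra S^*\otimes\CC^n,\qquad e\mapsto(\omega_a(\cdot,e))_a,$$
which is injective outside $Y'$. The target has a symplectic form with values in
$\det S^*=\cO(1)$. Evaluating \eqref{rel} on $v,v',e,e'$ with $v,v'\in S$ shows
that the image is isotropic. So on $Y\setminus Y'$ we get an exact sequence
$$0\lra Q_2\lra S^*\otimes\CC^n\lra Q_2^*(1)\lra0 .$$
The degree two part of the Chern character gives $(n+2)c_2(S)=2c_1(S)^2$ there.

Suppose that $\dim Z_H<n-4$, so that $\dim Y'<n-2$. The intersection of $Y$ with
$n-2$ general hyperplanes misses $Y'$, and it supports a cycle representing
$c_1(S^*)^{2n-2}$. Integrating over this cycle, we get
$$(n+2)\deg G(2,n+1)=2\deg G(2,n+2).$$
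These degrees are Catalan numbers, with ratio $2(2n-1)/(n+1)$. The equality
therefore means $(n-2)(n-3)=0$, a contradiction.

Now contract \eqref{rel} with $e\in V^*$. We get
$\sum_a\iota_e\omega_a\wedge\omega_a=0$, a linear relation between the $3n$
equations of $Z_H$. If $I$ is the ideal of $Z_H$, these relations yield a complex
on $Z_H$,
\begin{equation}\label{conormal}
0\lra Q\otimes\det U\lra(\wedge^2U)^{\oplus n}\lra I/I^2\lra0,
\end{equation}
whose first map sends $e$ to $(\iota_e\omega_a|_U)_a$. If no four-plane is
isotropic, this map is injective at every point. Then $n-1$ of the equations are
locally redundant, and $2n+1$ suffice.

If moreover $\dim Z_H=n-4$, the codimension is $2n+1$. So $Z_H$ is a local
complete intersection and \eqref{conormal} is exact. The normal bundle has
determinant $2nh-(n-2)h=(n+2)h$, which is the anticanonical class of $G(3,V^*)$.
\end{proof}

\subsection{Moduli}
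Our main result is the following.

\begin{theorem}\label{B}
For $n=5,6,7$, the variety $\cV_n$ has an irreducible component $\cV_n^\circ$,
of dimension $59$, $82$, $104$ respectively, with the following properties. For a
general $H\in\cV_n^\circ$, the scheme $Z_H$ is smooth and connected of dimension
$n-4$, and:
\begin{enumerate}
\item If $n=5$, it is an elliptic curve of degree $7$. The quotient
$\cV_5^\circ/PGL(V)$ is birational to the moduli space of triples $(E,Q,H)$. Here
$E$ is a curve of genus one, $Q$ is a stable bundle of rank $4$ and degree $7$,
and $H$ is a five-plane in the seven-dimensional space of two-forms vanishing on
$E\subset G(3,H^0(Q))$.
\item If $n=6$, it is a K3 surface of degree $28$. The map $H\mapsto Z_H$ makes
$\cV_6^\circ/PGL(V)$ birational to the moduli space of polarized K3 surfaces of
genus $15$.
\item If $n=7$, it is a simply connected Calabi--Yau threefold with
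$$\mathrm{Pic}(Z_H)=\ZZ h,\qquad h^3=124,\qquad c_2\cdot h=112,\qquad
h^{2,1}=24 .$$
The map $H\mapsto Z_H$ is dominant and generically finite from
$\cV_7^\circ/PGL(V)$ to a $24$-dimensional component of the moduli space of
polarized Calabi--Yau threefolds.
\end{enumerate}
\end{theorem}

We make no claim about other components of $\cV_n$, and we do not know whether
$Z_H$ can be smooth of dimension $n-4$ for $n\ge8$.

We start from the obvious solutions of \eqref{rel}, those for which each
$\omega_a$ is decomposable. For them $Z_H$ is one dimension too large, and is
birational to $\PP^{n-3}$. We show that deforming $H$ selects an anticanonical
divisor in a blow-up of this projective space. For $n=5$ this is a cubic through
five points, and for $n=6$ a quartic through six lines. For $n=7$ we need a
quintic through seven planes, so the planes have to be special. Most of the work
consists in finding the right configuration.

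\section{Decomposable forms}

From now on $5\le n\le7$.

\subsection{Configurations}
Let $W=W_1\oplus\dots\oplus W_n$ with $\dim W_a=2$, and fix generators $D_a$ of
$\wedge^2W_a$. Let $R\subset W$ have dimension $n-2$, with projection
$p:W\ra V=W/R$. The decomposable forms $\eta_a=p(D_a)$ span a space $H_0$, and we
write $Z_0$ for $Z_{H_0}$.

We always take $R$ in {\it general position}, meaning that
$$\dim\Big(R\cap\bigoplus_{a\in A}W_a\Big)=\max(0,2|A|-n-2)
\quad\text{for all }A\subset\{1,\dots,n\}.$$
The kernels of the projections $R\ra W_a$ then define subspaces
$P_a\subset\PP R$ of codimension two. Any two of them meet properly, and no three
meet.

Moreover, the $\eta_b$ with $b\ne a$ are independent modulo $W_a\wedge V$.
Indeed, a relation with $m\le n-1$ non-zero coefficients would force the $m$
corresponding spaces $W_b$ to span at most $m$ dimensions in $V/W_a$, whereas
they span $\min(2m,n)$. In particular $\dim H_0=n$.

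Let $B=\prod\PP W_a$, whose points we write as $\Lambda=\bigoplus\lambda_a\subset
W$. Let
$$T=\{(\kappa,\Lambda)\in\PP R\times B:\ \kappa\subset\Lambda\}.$$
This is the blow-up of $\PP R$ along all the $P_a$, smooth of dimension $n-3$.
Let $L$ and $h_a$ be the hyperplane classes of $\PP R$ and $\PP W_a$, and put
$\sigma=\sum h_a$. The exceptional divisors are $E_a=L-h_a$, and
\begin{equation}\label{numbers}
-K_T=\sigma-2L,\qquad L^{n-3-m}\sigma^m=\frac{n!}{(n-m)!}.
\end{equation}

Let $T^\circ\subset T$ be the open set where $\Lambda\cap R=\kappa$. In all the
cases we consider, its complement has codimension at least two. The three-plane
$(R+\Lambda)^\perp\subset V^*$ defines a map $T^\circ\ra Z_0$. With
$F=W/\Lambda=\bigoplus\cO(h_a)$, we have on $T^\circ$
\begin{equation}\label{UQ}
Q^*=\Lambda/\kappa,\qquad U^*=F/(R/\kappa),\qquad h=\sigma-L .
\end{equation}

A three-plane $\Pi$ belongs to $Z_0$ when every map $W_a\ra\Pi^*$ has rank at most
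one. Where all these ranks are one, $Z_0$ is isomorphic to the scheme of pairs
$(\Lambda,\Pi)$ with $p(\Lambda)\subset\Pi^\perp$. If in addition
$\dim\Lambda\cap R=1$, we call $\Pi$ {\it ordinary}. The map $T^\circ\ra Z_0$ is
an isomorphism over the ordinary points.

\subsection{Syzygies}
A {\it syzygy} is an $n$-tuple $\delta\in(\wedge^2V)^n$ with
$\sum\eta_a\wedge\delta_a=0$. Write $D_a=\zeta_a\wedge\xi_a$ and put
$$k=\sum_a\big(\zeta_a\otimes(\xi_a\wedge\delta_a)
-\xi_a\otimes(\zeta_a\wedge\delta_a)\big)\in W\otimes\wedge^3V .$$
Pairing the first factor with $e\in V^*$ gives
$-\sum\eta_a\wedge\iota_e\delta_a$, which vanishes on isotropic subspaces. If
$\Pi$ is a subspace of $V^*$ annihilating $p(\Lambda)$, we may take
$\zeta_a\in\lambda_a$, and we get
\begin{equation}\label{k}
k|_\Pi=\sum_a\zeta_a\otimes(\xi_a\wedge\delta_a)|_\Pi\ \in\
(\Lambda\cap R)\otimes\wedge^3\Pi^* .
\end{equation}
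So $k$ defines a section $f_\delta$ of $\kappa\otimes\det U^*=\cO(-K_T)$, first on
$T^\circ$ and then on $T$.

\begin{lemma}\label{syz}
Every section of $-K_T$ is of the form $f_\delta$. The space
$\Ob=\wedge^4V/(H_0\wedge\wedge^2V)$ is isomorphic to $H^1(T,-K_T)$. Moreover
$h^0(-K_T)-h^1(-K_T)$ is $5$ for $n=5,6$, and $0$ for $n=7$.
\end{lemma}

\begin{proof}
Twist the Koszul resolution of $T\subset\PP R\times B$ by $\sigma-2L$ and push it
forward by $\pi:\PP R\times B\ra B$. This identifies $R\pi_*\cO_T(-K_T)[1]$ with
the complex
$$\cC:\quad S^4R\otimes\cO\ra S^3R\otimes F\ra S^2R\otimes\wedge^2F\ra
R\otimes\wedge^3F\ra\wedge^4F,$$
ending in degree zero, with differentials induced by $R\otimes\cO\ra F$. Its
terms have no higher cohomology, and $H^0(\wedge^jF)$ is the degree $j$ part of
$\wedge W/(D_1,\dots,D_n)$, of dimension $2^j\binom nj$. This gives the last two
assertions.

It also shows that a section $f$ of $-K_T$ is represented by a tensor
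$\gamma\in R\otimes\wedge^3W$ whose image in $\wedge^4W$ has the form
$\sum D_a\wedge\delta_a$. Modulo $R$, the $\delta_a$ form a syzygy. Contract the
identity in $\wedge^4W$ with an element of $W^*$, and restrict to $\Pi\in Z_0$.
Since $R$ and the $D_a$ restrict to zero, we get $\gamma|_\Pi=k|_\Pi$.

Near a point of $\pi(T^\circ)$, the map $R\otimes\cO\ra F$ is the sum of an
isomorphism and of a map $\kappa\ra F'$, where $F'$ has rank three and restricts
to $U^*$ on $T$. So $\cC$ is locally homotopic to a Koszul complex ending with
$\kappa\otimes\wedge^3F'$ in degree $-1$. Under this identification the class of
$\gamma$ is $\gamma|_\Pi$. Hence $f\mapsto f_\delta$ is a well-defined injective
endomorphism of $H^0(-K_T)$, so it is bijective.
\end{proof}

\subsection{Deformations}\label{defs}
For $\varphi\in\Hom(W,V)$, $\delta\in(\wedge^2V)^n$ and $t\in\CC^n$, put
$$\omega_a=\varphi(D_a)+t_a\delta_a,\qquad
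G=\sum_a\big(2\varphi(D_a)\wedge\delta_a+t_a\delta_a\wedge\delta_a\big).$$
A syzygy $\delta$ gives a zero $b_0=(p,\delta,0)$ of $G$. We call it
{\it unobstructed} if the differential of $G$ with respect to $(\varphi,\delta)$ is
surjective at $b_0$. This is automatic when $\Ob=0$. The zero locus $\cB$ of $G$
near $b_0$ is then smooth, and $t:\cB\ra\CC^n$ is a submersion.

Let $\cB^*\subset\cB$ be the open set where no $t_a$ vanishes. There
$G=\sum t_a^{-1}\omega_a\wedge\omega_a$. So the $\omega_a$ span a Hamiltonian
$n$-plane $H$, and the surjectivity of $dG$ means that
$H\wedge\wedge^2V=\wedge^4V$. The pairs $(H,[q])$ so obtained fill an open subset
of the variety of pairs, which is smooth of dimension \eqref{dim}.

Define $\cZ\subset\cB\times G(3,V^*)$ by the equations
\begin{equation}\label{eqs}
\omega_a|_U=0,\qquad(\varphi(W_a)\wedge\delta_a)|_U=0,\qquad 1\le a\le n.
\end{equation}
If $t_a\ne0$, the second equation follows from the first. So the fibre over a
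point of $\cB^*$ is $Z_H$. The central fibre is the zero scheme $Z^\delta$ of $k$
in $Z_0$.

\begin{lemma}\label{ord}
Let $\delta$ be unobstructed. If the divisor $X=\{f_\delta=0\}$ is smooth at an
ordinary point, then $\cZ\ra\cB$ is smooth there, with central fibre $X$.
\end{lemma}

\begin{proof}
Consider first any point of $Z^\delta$ where $W_a\ra\Pi^*$ has rank one, with
kernel $\CC\zeta_a$. Let $\zeta,\xi$ be the restrictions of $\varphi(\zeta_a)$ and
$\varphi(\xi_a)$ to $U$. Complete $\xi$ to a local frame $(\xi,e',e'')$ of $U^*$,
and write
$$\zeta=\alpha\xi+\zeta',\qquad\delta_a|_U=\xi\wedge\gamma+k_a\,e'\wedge e'',
\qquad\zeta',\gamma\in\langle e',e''\rangle .$$
Then $\omega_a|_U=\xi\wedge(t_a\gamma-\zeta')+t_ak_a\,e'\wedge e''$. Modulo the two
equations $\zeta'=t_a\gamma$, we have $\xi\wedge\delta_a=k_a$ and
$\zeta\wedge\delta_a=\alpha k_a$. So the equations of index $a$ reduce to these
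two and to $k_a=0$.

Contracting $G=0$ with $e\in V^*$ gives
\begin{equation}\label{contr}
\sum_a\big(\iota_e\varphi(D_a)\wedge\delta_a+\omega_a\wedge\iota_e\delta_a\big)=0 .
\end{equation}
Modulo the same two equations, the term of index $a$ is the product of $k_a$ by a
function whose value at our point is $\zeta_a(e)$.

At an ordinary point the $\zeta_a$ span $n-1$ dimensions in $V$. Hence $n-1$ of the
$k_a$ are redundant, and $\cZ$ is defined by $2n+1$ equations. The central fibre is
$X$, smooth of codimension $2n+1$.
\end{proof}

\subsection{Transversals}\label{trans}
Let $n=7$. Suppose that $\ell=\Lambda_0\cap R$ has dimension two. The line
$\PP\ell$ is then a {\it transversal}: it meets the seven planes $P_a$. We identify
it with the curve $\PP\ell\times\{\Lambda_0\}\subset T$. The four-plane
$\Theta=(R+\Lambda_0)^\perp$ is isotropic, and every isotropic four-plane arises
from a transversal.

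Choose a complement $R'$ to $\ell$ in $R$. For $\Lambda$ near $\Lambda_0$, a
trivialization of $W/(\Lambda+R')$ gives a map
$$\Phi(\Lambda):\ell\lra W/(\Lambda+R')\simeq\Theta^*,$$
whose kernel is isomorphic to $\Lambda\cap R$. It vanishes at $\Lambda_0$. Its
derivative along $\PP W_a$ is $c_a\otimes\xi_a$, where $c_a\in\ell^*$ is the
coordinate along $\lambda_a$, and $\xi_a\in\Theta^*$ is the image of a generator of
$W_a/\lambda_a$.

We call the transversal {\it simple} if the following two conditions hold. First,
these seven tensors are independent, so that their annihilator is spanned by one
tensor $J\in\ell\otimes\Theta$. Second, the map $J:\Theta^*\ra\ell$ is surjective
and $J(\xi_a)\ne0$ for all $a$.

For a simple transversal, $\Phi$ embeds a neighborhood of $\Lambda_0$ as a smooth
hypersurface of $\Hom(\ell,\Theta^*)$, with tangent space $J^\perp$. We will use
three consequences.
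\begin{enumerate}
\item When $R$ varies, the transversal persists along a smooth hypersurface of
$G(5,W)$, with conormal vector $J\in R\otimes V^*$.
\item Write $\Phi=\kappa^\perp\otimes u$, with $u\in\Theta^*$. Near $\PP\ell$, the
variety $T$ is a hypersurface in the total space of
$\cO_{\PP\ell}(-1)\otimes\Theta^*$. To first order its equation is
$J(u)\in\kappa$. We have $\Pi^*=\Theta^*/u$, and the Pl\"ucker coordinates of
$\Pi$, as sections of $h$, are $u\wedge\gamma+O(|u|^2)$ for
$\gamma\in\wedge^3\Theta^*$.
\item By \eqref{k}, the tensor
$k|_\Theta\in\ell\otimes\wedge^3\Theta^*\simeq\ell\otimes\Theta$ annihilates the
$c_a\otimes\xi_a$. So $k|_\Theta=xJ$ for a scalar $x$, and by (2)
$$f_\delta\cdot\kappa=xJ(u)+O(|u|^2).$$
Thus $X$ contains $\PP\ell$. It is smooth along this curve exactly when $x\ne0$,
and the normal bundle is then $\cO(-1)\otimes\ker J$.
\end{enumerate}

\section{Quintics through seven planes}

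In this section $n=7$. Six general planes of $\PP^4$ have a finite stabilizer.
They are met by exactly five lines, which are reduced points of the corresponding
linear section of $G(2,5)$, and none of these lines lies in one of the planes.
Our goal is the following statement.

\begin{proposition}\label{quintic}
There exists $R$ in general position such that:
\begin{enumerate}
\item any six of the planes $P_a$ have the properties just listed;
\item there are exactly three transversals $\ell_1,\ell_2,\ell_3$, they are simple,
and $J_1,J_2,J_3$ are independent;
\item $h^0(-K_T)=3$, and the general anticanonical divisor is smooth.
\end{enumerate}
\end{proposition}

We obtain it by deforming a configuration with five transversals.

\subsection{Isotropic configurations}
Give $W$ the symplectic form for which the $W_a$ are orthogonal and the $D_a$ have
volume one. The points of $B$ are then Lagrangian. Let $R$ be a general isotropic
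subspace. It is in general position by Kleiman's theorem.

Each $P_a$ defines a decomposable form in $\wedge^2R^*$, and isotropy means that
these seven forms add up to zero. Six general planes span a general $\PP^5$ in
$\PP(\wedge^2R^*)$. This $\PP^5$ contains a del Pezzo surface of decomposable
forms, and a general point of it completes the six planes to an isotropic
configuration. So any six of our planes are general, and there are exactly five
transversals $\ell_i=\Lambda_i\cap R$. They span a general $\PP^3$ in
$\PP(\wedge^2R)$, so any four of them are linearly independent.

Identify $V^*$ with the symplectic orthogonal $R^\perp$. Then
$\Theta_i=\Lambda_i\cap R^\perp$ contains $\ell_i$, and $c_a=\xi_a|_{\ell_i}\ne0$.
Hence $J_i$ is a generator of $\wedge^2\ell_i$. Being reduced, the five
transversals are simple, and any four of the $J_i$ are independent.

Let $M=R^\perp/R$. Its Lagrangian Grassmannian $LG(M)$ is a smooth quadric in
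$\PP^4$. Symplectic reduction defines a morphism
$$\rho:T^\circ\lra LG(M),\qquad\Lambda\mapsto(\Lambda\cap R^\perp)/\kappa .$$
From the exact sequence
$0\ra\Lambda\cap R^\perp\ra\Lambda\ra(R/\kappa)^*\ra0$ we get
$\rho^*\cO(1)=\sigma-2L=-K_T$. So each linear form $\mu$ on $\PP^4$ gives an
anticanonical section $f_\mu$. The reduction of $\Lambda_i$ is a point
$m_i=\Theta_i/\ell_i$ of $LG(M)$.

\begin{lemma}\label{iso}
The transversals can be numbered so that, for $i=4,5$:
\begin{enumerate}
\item the quadrics of $\PP\Theta_i^*$ through the seven points $\xi_a$ form a net,
whose general member is smooth, and which restricts isomorphically to the line
$\PP\ell_i^\perp$;
\item $\rho$ is a submersion along the non-empty fibre $\rho^{-1}(m_i)$;
\item the line $m_4m_5$ is not contained in $LG(M)$, and contains none of
$m_1,m_2,m_3$.
\end{enumerate}
Moreover the $f_\mu$ fill $H^0(-K_T)$, which has dimension five.
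\end{lemma}

\begin{proof}
Choose $\Lambda_4,\Lambda_5\in B$ differing in every factor. They are dual to one
another. For a basis $e_1,\dots,e_7$ of $\Lambda_4$, with dual basis
$e'_1,\dots,e'_7$ of $\Lambda_5$, put
$$R=\langle e_1,\ e_2,\ e_3+e'_3,\ e'_6,\ e'_7\rangle .$$
Then $\Theta_4=\langle e_1,e_2,e_4,e_5\rangle$, while $m_4=\langle e_4,e_5\rangle$
and $m_5=\langle e'_4,e'_5\rangle$ are transverse. The situation is symmetric in
the indices $4$ and $5$.

For a general basis, the $\xi_a$ are seven general points of $\PP\Theta_4^*$ and
$\PP\ell_4^\perp$ is a general line. This gives (1). It follows that the tensors
$c_a\otimes\xi_a$ are independent, so that $\Lambda_4$ and $\Lambda_5$ are isolated
transversals. Our triples $(\Lambda_4,\Lambda_5,R)$ depend on $14+(10+6+5)=35$
parameters, which is the dimension of the isotropic Grassmannian. So the general
isotropic $R$ is obtained in this way, from a general basis.

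Let $\Gamma=R+\Theta_4$, a Lagrangian subspace of $W$. For $\Lambda\in B$, put
$I=\Lambda\cap\Gamma$. If $\Lambda$ reduces to $m_4$, then $\dim I=3$ when
$\Lambda$ comes from $T^\circ$, and $\dim I=4$ when it is a transversal. Suppose
therefore that $\dim I\ge3$. The normal space at $\Lambda$ to the locus of
Lagrangians meeting $\Gamma$ in this dimension is $S^2I^*$.

If $I$ meets neither $\Lambda_4$ nor $\Lambda_5$, the Lie algebra of
$GL(\Lambda_4)\subset Sp(W)$ surjects onto $S^2I^*$. By generic smoothness, for a
general basis $B$ is transverse to that locus at all such points. So $\dim I=3$,
and these points form a smooth curve.

Let $r$ and $r'$ be the numbers of factors that $\Lambda$ shares with $\Lambda_4$
and $\Lambda_5$. If $I$ meets $\Lambda_5$, then $r'\ge6$, because
$\Gamma\cap\Lambda_5$ is a general two-plane. The projection of $I$ to $\Lambda_4$
then lies both in a coordinate line and in $\langle e_1,\dots,e_5\rangle$, so it is
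zero. This gives $\dim I\le2$, which is excluded.

If $I$ meets $\Lambda_4$, then $r\ge4$. The projection of $I$ to $\Lambda_5$ lies
both in a coordinate three-plane and in $\langle e'_3,e'_6,e'_7\rangle$, so it is
zero. Hence $I=\Theta_4\cap\Lambda$ has dimension $r-3$. Either
$\Lambda=\Lambda_4$, or $r=6$. In the second case $\Lambda$ comes from $T^\circ$
and reduces to $m_4$. The tangent space to $B$ then gives the squares of six
general linear forms on $I$, and these span $S^2I^*$.

Thus $\rho^{-1}(m_4)$ is a non-empty smooth curve, and no other transversal reduces
to $m_4$. With the symmetric statement for $m_5$, this proves (2) and (3). In
particular $\rho$ is dominant, and the $f_\mu$ form a five-dimensional space.

Let $S\in|h_1|$ be general. It is the blow-up of $\PP^3$ along six disjoint lines,
and it lies in $T^\circ$. So $-K_S=-K_T|_S$ is globally generated, and
$(-K_S)^3=4$. Kawamata--Viehweg vanishing and Riemann--Roch give $h^0(-K_S)=5$.

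Finally, a section of $-K_T-h_1$ is a quartic containing six general planes. On a
general hyperplane through one of them, it leaves a residual cubic surface through
five general lines. There is no such surface \cite{HH}, so the quartic is zero.
Hence $h^0(-K_T)\le5$.
\end{proof}

\subsection{Removing two transversals}
We first compute $f_\mu$ near a transversal $\ell=\ell_i$. After reduction by $R'$,
a point $\Lambda$ near $\Lambda_i$ becomes the graph of a quadratic form $N$ on
$\Theta$. In local coordinates $z_a$ on $B$,
$$N=\sum z_a\xi_a^2+O(|z|^2),\qquad\Phi=N|_\ell .$$
On $T$, complete $\kappa$ to a basis $(\kappa,\kappa')$ of $\ell$. Then
$u=N(\kappa',\cdot)$, and we put $s=u(\kappa')$. The reduction $\rho(\Lambda)$ is
the graph of the form $N-u^2/s$ on $\Theta/\ell$. Its Pl\"ucker coordinates,
cleared of denominators, are $s$, $sN-u^2$ and a term of order three in $u$. Hence,
up to a unit,
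$$f_\mu=\mu(m_i)\,s+\langle\mu_1,sN-u^2\rangle+O(|u|^3),$$
where $\mu_1\in S^2(\Theta/\ell)$ is the middle component of $\mu$. So $f_\mu$ is
smooth along $\PP\ell_i$ exactly when $\mu(m_i)\ne0$.

Now choose $\mu$ general among the forms vanishing at $m_4$ and $m_5$. By Bertini's
theorem and Lemma \ref{iso}, the divisor of $f_\mu$ is smooth on $T^\circ$ and
along $\PP\ell_1,\PP\ell_2,\PP\ell_3$.

For $i=4,5$, the component $\mu_1$ is general, since $m_4$ and $m_5$ are
transverse. Lift it to the quadric $\nu\in S^2\Theta$ of the net in Lemma
\ref{iso}(1). Both $\mu_1$ and $\nu$ are non-degenerate, and
$\langle\nu,N\rangle=O(|u|^2)$. Therefore
\begin{equation}\label{nu}
f_\mu=-\nu(u)+O(|u|^3).
\end{equation}

\begin{proof}[Proof of Proposition \ref{quintic}]
Since any four of the $J_i$ are independent, there is an arc $R_\varepsilon$ in
$G(5,W)$ along which $\ell_1,\ell_2,\ell_3$ persist, and which is transverse to the
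hypersurfaces defined by $\ell_4$ and $\ell_5$. For small $\varepsilon\ne0$,
properties (1) and (2) hold.

Evaluation on $\Theta_1,\Theta_2,\Theta_3$ gives three linear forms on $\Ob$. The
$\Theta_i$ are distinct, because no $\xi_a$ vanishes and so $\Theta_i$ determines
$\Lambda_i$. If the three forms were dependent, there would be a whole line of
isotropic four-planes, whereas there are only three such planes. So Lemma
\ref{syz} gives $h^0(-K_{T_\varepsilon})\ge3$.

Near $\PP\ell_i$, for $i=4,5$, the map $(\Lambda,\varepsilon)\mapsto\Phi$ is a local
isomorphism. So the total space of the family $T_\varepsilon$ is a neighborhood of
the zero section in $\cO(-1)\otimes\Theta^*$. The relative anticanonical bundle is
the pull-back of $\cO(-2)$. The term of degree $d$ in $u$ of one of its sections
lies in $S^d\Theta\otimes H^0(\cO(d-2))$. Every section is therefore a
{\it constant} quadratic form in $u$, plus $O(|u|^3)$.

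In particular, the limits of sections of $-K_{T_\varepsilon}$ are singular along
$\PP\ell_4$ and $\PP\ell_5$. They lie in the three-dimensional space of the $f_\mu$
with $\mu(m_4)=\mu(m_5)=0$. Hence $h^0(-K_{T_\varepsilon})=3$, and our $f_\mu$
extends to a section $f$ on the total space. By \eqref{nu}, up to a constant,
$f=\nu(u)+O(|u|^3)$ near $\PP\ell_4$ and $\PP\ell_5$.

It remains to show that $f=0$ is smooth in $T_\varepsilon$ near these two curves.
Take a basis $(e_1,e_2)$ of $\ell$ and a chart $\kappa=e_1+\tau e_2$, with
$|\tau|\le1$. After rescaling, $\varepsilon=u(\kappa)+O(|u|^2)$. At a singular
point with $\varepsilon\ne0$, we have $u\ne0$, $f=0$ and $df=c\,d\varepsilon$. The
derivatives in $u$ give $c=O(|u|)$ and
\begin{equation}\label{sing}
2\nu(u,\cdot)=c\,\kappa+O(|u|^2)\quad\text{in }\Theta .
\end{equation}
Since $\nu$ is non-degenerate, $|c|$ and $|u|$ are comparable. The derivative in
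$\tau$ then gives $u(e_2)=O(|u|^2)$. Pairing \eqref{sing} with $u$ and using $f=0$
gives $u(\kappa)=O(|u|^2)$.

So $u$ lies in $\ell^\perp$ up to $O(|u|^2)$. Project \eqref{sing} to
$\Theta/\ell$. Since $\mu_1$ is non-degenerate, we get $u=O(|u|^2)$, which is
impossible for $u$ small.
\end{proof}

\subsection{Invariants}
Fix $R$ as in Proposition \ref{quintic}, and a smooth $X\in|-K_T|$.

For each $a$, two of the five lines meeting the six planes $P_b$, $b\ne a$, miss
$P_a$. They give two curves in $T^\circ$, which we call {\it of type $a$}. Such a
curve $C$ satisfies $L\cdot C=h_a\cdot C=1$, and $h_b\cdot C=0$ for $b\ne a$. Since
$-K_T\cdot C=-1$, these fourteen curves lie on $X$.

\begin{proposition}\label{X}
The threefold $X$ is a simply connected Calabi--Yau threefold with
$$h^{1,1}=8,\qquad h^{2,1}=17,\qquad h^3=121,\qquad c_2\cdot h=118 .$$
Every small deformation of $X$ is an anticanonical divisor for a nearby
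configuration with three transversals.
\end{proposition}

\begin{proof}
Since $T$ is rational, $X$ is connected and $h^1(\cO_X)=h^2(\cO_X)=0$. It maps onto
a quintic hypersurface of $\PP^4$, which is simply connected. The fibres are
points, lines, curves of bidegree $(1,1)$ in $\PP^1\times\PP^1$, or this whole
surface. They are simply connected, and so is $X$, by \cite{Sm}.

By \eqref{numbers}, the numbers $L^3,L^2\sigma,L\sigma^2,\sigma^3$ on $X$ are
$5,28,126,420$. The total Chern class of $X$ is
$$(1+L)^5\,(1+\sigma-2L)^{-1}\prod_a\frac{1+2h_a}{1+L+h_a}.$$
It gives
$$c_2=\tfrac12(\sigma^2-2L\sigma+6L^2),\qquad
3c_3=-2L^3-3L^2\sigma-(\sigma-2L)^3 .$$
We find $h^3=121$, $c_2\cdot h=118$ and $c_3=-18$. Intersecting with the fourteen
curves and with $\PP\ell_1$ shows that $L,h_1,\dots,h_7$ are independent. So
$h^{1,1}\ge8$, and $h^{2,1}=h^{1,1}+9\ge17$.

Let $D$ be one of $L$, $h_a$, $E_a$. On $T$, the bundle $\cO(-D)$ is acyclic and
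$H^1(\cO(D))=0$. By Serre duality $H^0(X,D)=H^0(T,D)$ and $H^1(X,D)=0$. So these
line bundles and their sections extend over the deformation space of $X$. The
products of the section of $E_a$ with those of $h_a$ define seven nearby planes,
and the deformation of $X$ is an anticanonical divisor in their blow-up. The curves
$\PP\ell_i$ have normal bundle $\cO(-1)^2$, so they deform to transversals.

The nearby configurations with three transversals form a manifold of dimension
$42-3$, on which $h^0(-K_T)=3$. So $h^{2,1}\le39+2-24=17$, and equality holds.
\end{proof}

\section{The case of seven forms}

We keep $R$ and $X$ as above, and write $X=\{f_\delta=0\}$ for a syzygy $\delta$. We
have $k|_{\Theta_i}=x_iJ_i$ with $x_i\ne0$.

The syzygy $\delta$ is unobstructed. Indeed $\dim\Ob=3$, and the derivative of $G$
in $\delta$ has image $H_0\wedge\wedge^2V$. Its derivative in a direction
$\dot\varphi$, evaluated on $\Theta_i$, is $2x_i\langle\dot\varphi,J_i\rangle$, and
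these three linear forms in $\dot\varphi$ are independent. We thus have the family
$\cZ\ra\cB$ of \S\ref{defs}.

\subsection{The central fibre}
Let $X^+$ be the flop of $X$ along $\PP\ell_1,\PP\ell_2,\PP\ell_3$.

\begin{proposition}\label{family}
The central fibre $Z^\delta$ is obtained from $X^+$ by contracting the fourteen
curves to nodes. The morphism $\cZ\ra\cB$ is smooth away from the nodes. At a node
of type $a$, it is given locally by $y_1y_4-y_2y_3+t_a=0$.
\end{proposition}

\begin{proof}
We first list the points $\Pi\in Z_0$ that are not ordinary. If all the maps
$W_a\ra\Pi^*$ have rank one, then $\Pi\subset\Theta_i$ for some $i$. Otherwise,
suppose that $p(W_7)\subset\Pi^\perp$, say. Then
$R\cap(\lambda_1+\dots+\lambda_6+W_7)$ is one of the five lines meeting
$P_1,\dots,P_6$. If it meets $P_7$, again $\Pi\subset\Theta_i$. If it does not, $\Pi$
is the image of a curve of type $7$. By Lemma \ref{ord}, two cases remain to be
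studied.

\smallskip\noindent{\it The image of a curve $C$ of type $7$.}
Here $\zeta_1,\dots,\zeta_6$ form a basis of $\Pi^\perp$. The maps $W_a\ra\Pi^*$ have
rank one for $a\le6$, since the five lines are isolated and lie in none of the
planes. Near $\Pi$, the locus $\eta_1=\dots=\eta_6=0$ is an open subset of
$(\PP^1)^6$. Let $y,y'\in U^*$ be the restrictions of a basis of $W_7$. On this locus,
the equations $y=y'=0$ define the scheme of lines meeting $P_1,\dots,P_6$, which is
reduced. So the components of $y$ and $y'$ are local coordinates.

As in Lemma \ref{ord}, the equations \eqref{eqs} of index $a\le6$ reduce to twelve
equations with independent differentials, and to $k_1=\dots=k_6=0$. The relations
\eqref{contr} make the $k_a$ redundant. With $w=\delta_7|_U$, we are left with
$$y\wedge y'+t_7w=0,\qquad y\wedge w=y'\wedge w=0 .$$
If $w$ vanished at $\Pi$, then by \eqref{k} the section $f_\delta$ would vanish to
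order two along $C$. So $w\ne0$, and we can choose a frame in which
$w=e_1\wedge e_2$. The last two equations say that $y,y'\in\langle e_1,e_2\rangle$.
The first one is then the announced equation, and $X$ is a small resolution of the
node.

\smallskip\noindent{\it The points of $G(3,\Theta_i)=\PP\Theta_i^*$.}
Since $k|_{\Theta_i}=x_iJ_i$, the scheme $Z^\delta$ meets this $\PP^3$ along the
reduced line $\PP(\ker J_i)$. This line contains none of the $\xi_a$. So near one of
its points $[u]$, the scheme $Z_0$ is that of the pairs $(\Lambda,[u'])$ with
$\mathrm{Im}\,\Phi(\Lambda)\subset\CC u'$. As $\Phi$ is an immersion, the tangent
space to $Z_0$ has dimension at most $2+3$. The section $k$ imposes two independent
conditions, already on the tangent space to $\PP\Theta_i^*$. Hence the tangent space
to $Z^\delta$ has dimension at most three.

It follows that $\cZ$ is locally contained in a smooth family of threefolds over
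$\cB$. On the other hand, by \S\ref{trans}, blowing up $\PP\ell_i$ in $X$ resolves
the map to the Grassmannian. The exceptional quadric
$\PP\ell_i\times\PP(\ker J_i)$ is projected onto the line $\PP(\ker J_i)$. So this
line lies in the closure of the ordinary points of $Z^\delta$, where $\cZ$ has
dimension $\dim\cB+3$. Therefore $\cZ$ coincides locally with the smooth family.

Finally, $X^+\ra Z^\delta$ is a morphism, bijective over a neighborhood of the line.
It is thus an isomorphism there.
\end{proof}

\subsection{The smooth fibres}
Over $\cB^*$, the fibre $Z=Z_H$ is a smooth connected threefold, obtained from $X^+$
by a conifold transition.

Since $h\cdot\PP\ell_i=-1$, each flop adds $1$ to $h^3$ and subtracts $2$ from
$c_2\cdot h$. The polynomial $\chi(\cO(mh))$ is the same for $X^+$, $Z^\delta$ and
$Z$. So on $Z$
$$h^3=124,\qquad c_2\cdot h=112 .$$
In particular $Z$ contains no linear $\PP^3$, and there is no isotropic four-plane.
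By Theorem \ref{A}, its canonical bundle is trivial.

Flops and conifold transitions preserve the fundamental group, so $Z$ is simply
connected. The flops preserve the Betti numbers, and the fourteen curves span a
space of dimension seven in $H_2(X^+,\CC)$. By \cite{Cl},
$$b_2(Z)=8-7=1,\qquad c_3(Z)=-18-2\cdot14=-46 .$$
Hence $h^{2,1}(Z)=24$. Since $124$ is cube-free, $h$ generates the Picard group.

\subsection{Completeness of the family}
By \cite[\S4]{Fr}, there is an exact sequence
$$0\lra H^1(T_{X^+})\lra\mathrm{Ext}^1(\Omega_{Z^\delta},\cO)\lra\CC^{14}\lra
H^2(\Omega^2_{X^+}).$$
The middle map records the smoothing parameters of the nodes, and the last one sends
the basis vectors to the classes of the curves. The $\mathrm{Ext}$ group thus has
dimension $17+7=24$.

We claim that the Kodaira--Spencer map of $\cZ\ra\cB$ is surjective at $b_0$. By
Proposition \ref{family}, the parameters $t_a$ give seven independent directions in
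$\CC^{14}$. Next, $\dim\Ob$ is constant on the nearby configurations with three
transversals, so their syzygies form a vector bundle. By Lemma \ref{syz} and
Proposition \ref{X}, every deformation of $X$ therefore comes from the locus $t=0$ of
$\cB$. This gives $17$ directions in $H^1(T_{X^+})$. They are independent, because
$H^1(T_X)$ injects into the $H^1$ of the complement of finitely many curves. The claim
follows.

By openness of versality, the family is versal at the points of $\cB^*$ near $b_0$.
So the $104$-dimensional manifold of pairs $(H,[q])$ maps submersively onto the
$24$-dimensional deformation space of $Z_H$. The fibres have dimension
$80=\dim PGL(V)$.

The stabilizer of $H_0$ is finite. Indeed, an endomorphism of $V$ preserving $H_0$
infinitesimally sends $\eta_a$ into $H_0\cap(W_a\wedge V)=\CC\eta_a$. So it preserves
each $W_a$, and induces an endomorphism of $R$ preserving the seven planes. This is a
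scalar, and so is the endomorphism we started from.

The stabilizer of $H$ is then finite as well, and the fibres are locally the orbits.
Since $Z_H$ does not depend on $q$, the relation is unique. Thus $H\in\cV_7$, and
Theorem \ref{B}(3) is proved.

\section{The cases of five and six forms}

Let $n=5$ or $6$, and let $R$ be general. No line meets $n-1$ of the $P_a$. So all the
points of $Z_0$ are ordinary, and $Z_0=T$.

The system $|-K_T|$ is base point free, with $h^0=5$. For $n=5$ this is because $T$ is
a quartic del Pezzo surface. For $n=6$ it follows by semicontinuity from the threefold
$S$ in the proof of Lemma \ref{iso}. By Lemma \ref{syz}, $\Ob=0$.

Let $X\in|-K_T|$ be general. By Lemma \ref{ord}, we get Hamiltonian $n$-planes $H$ for
which $Z_H$ is a smooth deformation of $X$. By \eqref{numbers}, it is an elliptic curve
of degree $7$, or a K3 surface of degree $28$. In the second case $h$ is primitive,
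because $28/4$ is odd.

\begin{lemma}\label{rigid}
On $X$, hence on $Z_H$, the bundle $Q$ is simple and $H^0(Q)=V^*$. The space of
two-forms vanishing on $Z_H$ has dimension at most $7$ if $n=5$, and is equal to $H$
if $n=6$. Moreover $H\in\cV_n$.
\end{lemma}

\begin{proof}
By \eqref{UQ}, $Q$ is the kernel of $\bigoplus\cO(h_a)\ra\cO(L)$, so $H^0(X,Q)$ is the
kernel of $W^*\ra R^*$. Dually, $Q^*(L)=(\bigoplus\cO(E_a))/\cO$.

The map $H^1(X,\cO(-E_a))\ra H^1(X,\cO)$ is injective, and $H^0(X,E_b-E_a)=0$ for
$b\ne a$. So an endomorphism of $Q^*(L)$ lifts to a diagonal endomorphism of
$\bigoplus\cO(E_a)$. It preserves the subsheaf $\cO$, hence it is a scalar.

Put $\cR=R/\kappa$. On $T$ we have the resolution
$$0\lra S^2\cR\lra\cR\otimes F\lra\wedge^2F\lra\wedge^2U^*\lra0,$$
with $H^1(S^2\cR)=0$ and $H^0(\cR\otimes F)=R\otimes W$. So the two-forms vanishing on
$T$ are exactly those of $H_0$.

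A two-form vanishing on $X$ restricts on $T$ to a section of
$\wedge^2U^*\otimes K_T=U(L)$. This bundle is the kernel of
$\bigoplus\cO(E_a)\ra\cR^*(L)$. Its sections are the linear relations between the
Pl\"ucker coordinates of the $P_a$ in $\wedge^2R^*$. These relations form a space of
dimension two if $n=5$, and zero if $n=6$. The statements on $Z_H$ follow by
semicontinuity.

Finally, let $c$ be any quadratic relation on $H$. As in the proof of Theorem \ref{A},
it defines a map $Q\otimes\det U\ra(\wedge^2U)^{\oplus n}$ with values in the kernel of
the projection to $I/I^2$. Since \eqref{conormal} is exact and $Q$ is simple, this map
vanishes after we subtract from $c$ a multiple of $q$. Each form
$\sum_bc_{ab}\omega_b$ then has every $\Pi\in Z_H$ in its kernel. These three-planes
span $V^*$, because a simple globally generated bundle of rank greater than one has no
trivial quotient. So $c=0$.
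\end{proof}

We have obtained components of $\cV_5$ and $\cV_6$, of dimension $59$ and $82$ by
\eqref{dim}. By Lemma \ref{rigid}, the pair $(Z_H,Q)$ determines the embedding of $Z_H$
in $G(3,V^*)$ up to $PGL(V)$.

\medskip\noindent{\it Five forms}. The bundle $Q$ is simple, hence stable, of rank $4$
and degree $7$. On a given curve of genus one, such bundles are permuted transitively by
translations \cite{At}. So the pairs $(E,Q)$ form an irreducible one-dimensional family.
The plane $H$ is determined by such a pair, by an identification of $\PP H^0(Q)$ with
$\PP V^*$, and by a five-plane in a space of dimension at most seven. These data depend
on at most $1+48+10=59$ parameters. Equality must hold, and Theorem \ref{B}(1) follows.

\medskip\noindent{\it Six forms}. By \eqref{UQ}, the Mukai vector of $Q$ is $(5,h,3)$,
of square $-2$. Being simple, $Q$ is rigid, so only countably many such bundles occur on
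a given surface. Since $(Z_H,Q)$ determines $H$ up to $PGL(V)$, the surfaces $Z_H$
depend on $82-63=19$ moduli. They include the general K3 surface of genus $15$.

On a K3 surface of Picard number one, a simple rigid bundle is stable, and is determined
by its Mukai vector \cite[Proposition 3.14 and Corollary 3.5]{Mu1}. So the very general
surface comes from a single orbit. This proves Theorem \ref{B}(2).

\end{document}
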